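# Rational cuspidal curves with $\mathbb C^{**}$-fibered complements: a short proof of the classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Palka and Pełka classified the complex rational cuspidal plane curves whose complements are of log general type and are fibered by $\mathbb C^{**}=\mathbb C\setminus\{0,1\}$. We give a short proof of their theorem, including existence and projective uniqueness. Each such complement contains one of two fixed surfaces, and the curve is encoded by at most five vectors in $\mathbb Z^2$. A general line imposes a linear and a quadratic equation on these vectors. Solving the equations gives the list, and the solutions construct the curves.

## 1. Main result

We work over $\mathbb C$. Let $\bar E\subseteq\mathbb P^2$ be a rational curve of degree $d$ whose singular points $q_1,\dots,q_c$ are *cusps*, that is, have one branch each. Put $S=\mathbb P^2\setminus\bar E$. Let $(X,D)\to(\mathbb P^2,\bar E)$ be the minimal log resolution, let $E\subseteq X$ be the proper transform of $\bar E$, and put $\gamma=-E^2$.

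Palka's Negativity Conjecture divides the curves with $S$ of log general type into two classes: those with a $\mathbb C^{**}$-fibration, classified in [PP1], and those with a log del Pezzo model, classified in [PP2]. We reprove the two main theorems of [PP1].

**Theorem 1.1 (Geometric description).** *If $S$ is $\mathbb C^{**}$-fibered and of log general type then one of the following holds.*

*(a) $\bar E$ is projectively equivalent to an Orevkov curve $C_{4k}$ or $C^*_{4k}$, $k\ge1$ [Or].*

*(b) $c=2$ and the line through the cusps meets $\bar E$ nowhere else.*

*(c) $c=2$, the tangent line at one cusp meets $\bar E$ in exactly one more point, transversally, and the other cusp has multiplicity $2$.*

*(d) $\bar E$ is projectively equivalent to a tricuspidal curve of Flenner and Zaidenberg [FZ, 3.5]. A line joining a cusp of highest multiplicity to another cusp meets $\bar E$ nowhere else, and the third cusp has multiplicity $2$.*

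Hamburger–Noether (HN) pairs are recalled in Section 2.2. The Fibonacci numbers are denoted by $F_j$, with $F_0=0$, $F_1=1$.

**Theorem 1.2 (Classification).** *The surface $S$ is $\mathbb C^{**}$-fibered and of log general type if and only if $\bar E$ has one of the HN-types below. These types are pairwise distinct, and each is realized by exactly one curve up to a projective equivalence.*

| Type | HN-pairs of the cusps | $d$ | $-E^2$ |
|---|---|---|---|
| $\mathcal{FZ}_1(d,k)$ | $\binom{2k+1}{2}$; $\binom{d-1}{d-2}$; $\binom{2(d-2-k)+1}{2}$ | $d$ | $d-2$ |
| $\mathcal A(\gamma,p,s)$ | $\binom{nps}{\gamma ps}\binom{ps}{p}\binom p1$; $\binom{n(ps+1)-p}{ps+1}$ | $nps+1$ | $\gamma$ |
| $\mathcal B(\gamma,p,s)$ | $\binom{n(ps-1)}{\gamma(ps-1)}\binom{ps-1}{p}$; $\binom{nps-p}{ps}\binom p1$ | $nps-\gamma$ | $\gamma$ |
| $\mathcal C(\gamma,p,s)$ | $\binom{nps+p}{\gamma ps+p}\binom p1$; $\binom{n(ps+1)+p}{ps+1}$ | $nps+p+1$ | $\gamma$ |
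| $\mathcal D(\gamma,p,s)$ | $\binom{n(ps-1)+p}{\gamma(ps-1)+p}$; $\binom{nps+p}{ps}\binom p1$ | $nps+p-\gamma$ | $\gamma$ |
| $\mathcal E(k)$ | $\binom{8k+8}{4k+2}\binom21$; $\binom{8k+4}{4k+4}\binom41$ | $8k+6$ | $2$ |
| $\mathcal F(k)$ | $\binom{8k}{4k+2}\binom21$; $\binom{8k+4}{4k}\binom41$ | $8k+2$ | $2$ |
| $\mathcal G(\gamma)$ | $\binom{4\gamma-3}{\gamma-1}$; $\binom{2\gamma-1}{2}$ | $2\gamma-1$ | $\gamma$ |
| $\mathcal{OR}_1(k)$ | $\binom{F_{4k+4}}{F_{4k}}\binom31$ | $F_{4k+2}$ | $2$ |
| $\mathcal{OR}_2(k)$ | $\binom{2F_{4k+4}}{2F_{4k}}\binom61$ | $2F_{4k+2}$ | $2$ |

*Here $n=\gamma+1$, $p\ge2$ and $\gamma,s,k\ge1$. In addition, $d-3\ge k\ge\frac d2-1\ge1$ in $\mathcal{FZ}_1$; $(\gamma,p)\ne(1,2)$ in $\mathcal A$ and $\mathcal B$; $s\ge2$ in $\mathcal B$; and $\gamma\ge3$ in $\mathcal G$.*

The proof in [PP1] removes the base points of the fibration and then analyzes the weighted graphs of its degenerate fibers. It relies on Tono's classifications for $(c,\gamma)=(1,2)$ and $(2,1)$ [To1, To2]. For existence and uniqueness it uses [FZ], [Or], the classification of embeddings of $\mathbb C^*$ in [CKR], and further constructions for $\mathcal E,\mathcal F,\mathcal G$.

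Our proof of Theorem 1.2 uses none of these, and base points need no separate treatment. Section 3 encodes $\bar E$ by a solution of the equations $\ell^2=1$, $K\cdot\ell=-3$ for a general line $\ell$, and solves them. For example, the families $\mathcal A$–$\mathcal D$ are the solutions of the single equation (3.2). In Section 4 one lemma constructs all the curves, and one formula shows that their complements are of log general type. Borrowed ideas are credited in Section 4.4.

## 2. Preliminaries

### 2.1. Log surfaces

A *completion* of $S$ is a smooth projective surface containing $S$ as the complement of a simple normal crossing divisor. A component of such a divisor is *branching* if it meets the rest in at least three points. We use two general results.

* **Easy addition** [Ii]. If $S$ is of log general type then a general fiber of any $\mathbb P^1$-fibration of a completion meets the boundary in at least three points.
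* **No affine lines** [MT], see also [Mi]. A smooth $\mathbb Q$-acyclic surface of log general type contains no curve isomorphic to $\mathbb C^1$.

The surface $S$ is $\mathbb Q$-acyclic, so $\chi(S)=1$. The only $(-1)$-curves in $D-E$ are the last exceptional curves $C_j$ over the cusps, and they are branching in $D$.

**Lemma 2.1 (The smallest completion).** *Let $S$ be of log general type. Let $X'$ be the contraction of $E$ if $(c,\gamma)=(2,1)$, and put $X'=X$ otherwise. Then every completion of $S$ dominates $X'$.*

*Proof.* No completion has a non-branching boundary component of non-negative self-intersection. Indeed, blowing up nodes would make it a fiber, contrary to easy addition. This also excludes $(c,\gamma)=(1,1)$, as one sees by contracting $E$. So all non-branching boundary components of $X'$ have self-intersection at most $-2$. If the map from some completion to $X'$ had a base point, the last exceptional curve of its minimal resolution would map onto a non-branching component of self-intersection at least $-1$. ∎

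### 2.2. Chains and Hamburger–Noether pairs

We write $[a_1,\dots,a_r]$ for a chain of smooth rational curves with self-intersections $-a_i$. Its *discriminant* is the determinant of minus its intersection matrix; the empty chain has discriminant $1$. The following facts are standard toric geometry.

Let $V,V'$ meet transversally. Blow up nodes over their common point, as few times as possible, to obtain a curve $M$ with given coprime multiplicities $\alpha,\beta$ in the total transforms of $V,V'$. The chain between $V$ and $M$ is called a *twig* of $V$. Then

$$\text{the twig has discriminant }\beta,\quad\text{it is empty iff }\beta=1,\quad\text{and }V^2\text{ drops by }\lceil\alpha/\beta\rceil.\tag{2.1}$$

If the twig is contracted to a singular point, the drop is $\alpha/\beta$ instead. We call the resulting self-intersection *reduced*. The discriminant of a chain ending in twigs is the product of their discriminants and of the determinant formed with the reduced self-intersections of the other components.

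Let $\xi$ be a germ with one branch, and let $Z,Z'$ be transversal smooth germs at the same point. The first HN-pair is $\binom{c_1}{p_1}=\binom{\xi\cdot Z}{\xi\cdot Z'}$. Blow up nodes until $\xi$ meets the total transform of $Z+Z'$ at a smooth point. It then meets the last exceptional curve with multiplicity $c_2=\gcd(c_1,p_1)$. If $c_2>1$, repeat with this curve as $Z$ and with any transversal germ as $Z'$.

Two sequences define the same *HN-type* if they give the same multiplicity sequence by Euclid's algorithm. For instance, if $p_1\mid c_1$ then the initial part $\binom{c_1}{p_1}\binom{p_1}{p_2}$ may be replaced by $\binom{c_1+p_2}{p_1}$. Summing the multiplicities and their squares gives

$$3d+\gamma-2=\sum_{\rm cusps}\Big(c_1-1+\sum_kp_k\Big),\qquad d^2+\gamma=\sum_{\rm cusps}\sum_kc_kp_k.\tag{2.2}$$

Hence the HN-type determines $d$ and $\gamma$.

We read HN-pairs from a resolution backwards. Let $T+V+T'$ be a negative definite chain of discriminant $1$, which $\xi$ meets only at a smooth point lying on $V$, with multiplicity $m$. Let $Z$ meet the end of $V+T'$ away from $T$. The chain contracts to a smooth point and contributes the pair $\binom{m\tau}{m\tau'}$, where $\tau,\tau'$ are the discriminants of $T,T'$. We call $\tau,\tau'$ the *sides* of $V$. In particular, a chain $V+T=[1,2,\dots,2]$ with $k$ components, whose curve $V$ meets $Z$, contributes $\binom{mk}{m}$, and its contraction raises $Z^2$ by $k$.

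### 2.3. Two classical equations

We use two facts, both proved by descent. If $\alpha^2+\beta^2+1=k\alpha\beta$ in positive integers then $k=3$ [Hu]. The positive solutions of $\beta^2-\alpha\beta-\alpha^2=1$ are $(\alpha,\beta)=(F_{2j},F_{2j+1})$, $j\ge1$. Recall also that $3\mid F_j$ if and only if $4\mid j$.

## 3. Possible types of cusps

In this section $S$ is $\mathbb C^{**}$-fibered and of log general type.

### 3.1. Reduction to two arrangements

We define two pairs $(Y_0,\Gamma_0)$, each with two $\mathbb P^1$-fibrations $|f|$ and $|g|$.

**Type I.** Here $Y_0=\mathbb P^1\times\mathbb P^1$, and $\Gamma_0$ consists of three fibers $R_1,R_2,R_3\in|f|$ and three fibers $H_1,H_2,H_3\in|g|$. We have $f\cdot g=1$ and $K+\Gamma_0=f+g$.

**Type II.** Take a smooth conic $H_2\subseteq\mathbb P^2$, a point $o\notin H_2$, the two tangents $B_0,B_\infty$ through $o$, and a third line $R_1$ through $o$. Blow up $o$, obtaining $H_1$. For $i=0,\infty$ blow up twice at the common point of $B_i$ and $H_2$, obtaining $T_i$ and then $R_i$. Let $\Gamma_0$ be the sum of these nine curves. Then
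$$B_i^2=T_i^2=-2,\qquad R_i^2=H_1^2=-1,\qquad R_1^2=H_2^2=0\qquad(i=0,\infty).$$
The lines through $o$ form $|f|$, which contains $R_1$ and $B_i+2R_i+T_i$. The pencil $|g|$ is spanned by $H_2$ and $B_0+2H_1+B_\infty$, and its double line gives a fiber containing $T_0,T_\infty$ with multiplicity $1$. We have $f\cdot g=2$ and $K+\Gamma_0\equiv f+\frac12(g+T_0+T_\infty)$.

The branching components $R_i,H_j$ of $\Gamma_0$ are called *vertices*. The chains joining them, possibly reduced to a point, are called *edges*. In type I the edges are the nine $R_iH_j$. In type II there are seven:

* $R_iH_1$, which contains $B_i$, and $R_iH_2$, for $i=0,\infty$;
* $R_1H_1$;
* two edges from $R_1$ to $H_2$, denoted by $+$ and $-$.

Automorphisms of the second pair exchange $0$ with $\infty$ and, independently, $+$ with $-$.

A *chart* of type I or II is an open subset of $S$ identified with the corresponding $Y_0\setminus\Gamma_0$.

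**Lemma 3.1 (Existence of charts).** *Over the complement of three points of $\mathbb P^1$, every $\mathbb C^{**}$-fibration of $S$ is the fibration $|f|$ of a chart. If the horizontal part of the boundary consists of three sections, the chart is of type I.*

*Proof.* Extend the fibration to a $\mathbb P^1$-fibration of a completion $(\tilde X,\tilde D)$ dominating $X$. Let $D_h$ be the horizontal part of $\tilde D$. For a fiber $F$, let $\sigma$ be the number of its components not in $\tilde D$, and let $k$ be the number of connected components of $F\cap\tilde D$. Each of the latter meets $D_h$, so $k\le3$. As $F$ is a rational tree, $\chi(F\cap S)=1+\sigma-k$. As $S$ has no affine lines, this number is at most $0$. So either it is $0$, or it is $-1$ and $(\sigma,k)=(1,3)$. Since $\chi(S)=1$, the first case occurs for exactly three fibers.

In every other fiber, contract $(-1)$-curves of $F\cap\tilde D$ as long as possible. Suppose the fiber stays reducible. The component not in $\tilde D$ is then its only $(-1)$-curve, so it has multiplicity at least $2$ and meets at most two other components. Since $k=3$, it meets $D_h$ at a further point, which gives $F\cdot D_h\ge4$. This is false.

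So over $\mathbb P^1\setminus\{0,1,\infty\}$ the surface $S$ is a $\mathbb P^1$-bundle minus an étale $3$-section $D_h$. If $D_h$ were irreducible, every exceptional curve of $\tilde X\to\mathbb P^2$ would meet $F$ with multiplicity $0$ or $3$. Since $K_{\mathbb P^2}$ is divisible by $3$, so would be $K_{\tilde X}\cdot F=-2$. Hence $D_h$ contains a section.

Removing this section and completing the square, we identify our open set with $\{(t,y):t\ne0,1,\ y^2\ne u(t)\}$, where $u$ is a unit. Up to squares and permutations of $0,1,\infty$, we have $u=1$ or $u=t$. These are the two types. ∎

Fix a chart $U$. The components of $S\setminus U$, and their closures, are called *inner* curves. The inner curves and $E$ are called *marked*.

**Lemma 3.2 (Position of the marked curves).** *All marked curves appear in the reduced total transform $\Gamma$ of $\Gamma_0$ under a sequence $Y\to Y_0$ of blowups of nodes. The inclusion of $U$ extends to a morphism $\pi\colon Y\to\mathbb P^2$, which contracts exactly the unmarked components of $\Gamma$. The inner curves are not vertices. They lie on distinct edges, and the remaining edges form a spanning tree.*

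*Proof.* By easy addition, $|f|$ has no base points in $S$ and the inner curves are vertical. So they are smooth and rational. None is an affine line and $\chi(S\setminus U)=1-1=0$, so they are disjoint copies of $\mathbb C^*$.

Take a completion of $U$ dominating $X$ and $Y_0$. The dual graph of its boundary arises from that of $\Gamma_0$ by subdividing and attaching trees. Each inner curve $A$ meets the preimage of $\bar E$, which is a tree, twice. So $A$ lies on a cycle, and all branches at $A$ other than these two contract to smooth points of $S$. No vertex has this property. Indeed, a vertex has at least three directions lying on cycles, except for $R_0,R_\infty$ in type II, where the third branch has discriminant $2$. Thus $A$ lies inside an edge. Removing the inner curves separates off the preimage of $\bar E$, which contains all vertices and is a tree. This proves the last two assertions.

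Contracting the attached trees gives a completion of $S$ obtained from $Y_0$ by blowing up nodes. By Lemma 2.1 it dominates $X'$. After blowing up at most one more node it dominates $X$. ∎

From now on $Y$ is the smallest such blowup containing all marked curves. It dominates $X'$ and contains $E$, so it dominates $X$. An edge containing an inner curve is called *cut*. The connected components of the exceptional locus of $\pi$ are called *pieces*. Each piece meets $E$ at most once.

We use the following observation throughout.

**Lemma 3.3 (Contracting the pieces).** *Every piece contains a $(-1)$-curve, and all such curves are vertices. At each stage of its contraction, the image of a piece is a point or contains a $(-1)$-curve, and each such curve meets at most two other components of this image.*

*Proof.* By the minimality of $Y$, unmarked components other than vertices have self-intersection at most $-2$. The rest holds for every divisor contractible to a smooth point. ∎

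In particular, every piece contains a vertex. So two marked curves on one edge are adjacent, and if $E$ is a vertex then it meets the inner curves on its edges. Also, the nodes $T_i\cap R_i$ are not blown up.

### 3.2. The equations of a general line

Let $\ell$ be the pullback to $Y$ of a general line. Put $a=\ell\cdot f$ and $b=\ell\cdot g$; both are positive. The *weight* $w(M)\in\mathbb Z^2$ of a component $M$ of $\Gamma$ is the pair of its multiplicities in the fibers of $|f|$ and $|g|$, with $0$ where $M$ is horizontal. For a marked curve $M$, its *degree* is $\ell\cdot M$ and its *vector* is $(\ell\cdot M)\,w(M)$.

In type I, $w(R_i)=(1,0)$ and $w(H_j)=(0,1)$. In type II,
$$w(R_1)=(1,0),\quad w(R_i)=(2,0),\quad w(H_2)=(0,1),\quad w(H_1)=(0,2),\quad w(B_i)=w(T_i)=(1,1)$$
for $i=0,\infty$. Blowing up a node adds the weights. So consecutive weights along an edge form a basis of a lattice $\Lambda$. In type I and on the edges $\pm$ this lattice is $\mathbb Z^2$. On $R_1H_1$, $R_iH_2$ and $R_iH_1$ it is respectively $\mathbb Z\times2\mathbb Z$, $2\mathbb Z\times\mathbb Z$ and $\{(P,Q):2\mid P+Q\}$. The degree of a marked curve on an edge is therefore the divisibility of its vector in $\Lambda$.

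**Lemma 3.4 (Basic equations).**

**(B)** *In each fiber of $|f|$ contained in $\Gamma$, the first coordinates of the vectors add up to $a$. In each fiber of $|g|$ contained in $\Gamma$, the second coordinates add up to $b$.*

**(L)** *The degrees of the marked curves add up to $a+b+3$ in type I. In type II they add up to $a+\frac b2+3$, plus $\frac d2$ if $E=T_i$.*

**(Q)** *For each edge let $(P,Q)$ be the sum of the vectors on it. Then*
$$\frac{2ab}{f\cdot g}-\sum_{\rm edges}\frac{PQ}{[\mathbb Z^2:\Lambda]}+\delta=1.$$
*Here $\delta=uv$ if some edge is double, that is, carries two marked curves, of degrees $u,v$. Further, $\delta=-\frac12d^2$ if $E=T_i$, and $\delta=0$ otherwise.*

*Proof.* For (B), intersect $\ell$ with a fiber. The divisor $K_Y+\Gamma$ is the pullback of $K+\Gamma_0$, so (L) says that $K_Y\cdot\ell=-3$.

We show that (Q) says $\ell^2=1$. The class $\ell-(bf+ag)/(f\cdot g)$ is orthogonal to $f$ and $g$, so it is a combination of the components of $\Gamma$ other than vertices. These form disjoint chains. On an edge, the inverse of the intersection matrix has the entry $-\min(\alpha\beta',\alpha'\beta)/[\mathbb Z^2:\Lambda]$ at curves of weights $(\alpha,\beta)$ and $(\alpha',\beta')$. For adjacent curves $|\alpha\beta'-\alpha'\beta|=[\mathbb Z^2:\Lambda]$. Summing these contributions, and that of $T_i=[2]$, gives the formula. ∎

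### 3.3. Cases with three sections

Assume that $S$ has a chart of type I. Let $e_{ij}$ denote the curve of weight $(1,1)$ over $R_i\cap H_j$.

**Lemma 3.5 (Change of chart).** *Let $e_{ij}$ be inner, and let $k\ne i$, $l\ne j$. There is a chart of type I in which $e_{kl}$ is a vertex, $R_k$ is again one of the vertices $R$, and $a$ is replaced by $a+b-m_{ij}-m_{kl}$. Here $m_{ij}$ is the sum of $\min(P,Q)$ over the vectors $(P,Q)$ on $R_iH_j$.*

*Proof.* Choose coordinates $(x,y)$ in which the two nodes are $(\infty,\infty)$ and $(0,0)$, with $R_k=\{x=0\}$. Then $U\cup(e_{ij}\cap S)$ is the complement in $\mathbb P^2$ of the lines $x=0$, $x=1$, $y=0$, $y=1$, which are in general position. Apply to $U$ the projective transformation exchanging the second line with the third and preserving the other two. The new $|f|$ is the pencil of lines through the origin. On $Y_0$ it is the pencil of curves in $|f+g|$ through the two nodes. ∎

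If every vertex lies on a cut edge, the spanning tree is a path. We then number it as
$$H_1-R_2-H_3-R_1-H_2-R_3.\tag{3.1}$$
The cut edges are $R_iH_j$ for $ij=11,22,33,31$, and we list vectors in this order. If such an edge carries a single marked curve, we denote it by $A_{ij}$ and its degree by $d_{ij}$. Exchanging $f$ with $g$ and reversing the path preserves this description.

**Lemma 3.6 (Reduction to a vertex).** *In some chart of type I the curve $E$ is a vertex.*

*Proof.* Take a chart with $\min(a,b)$ smallest, and assume $E$ is not a vertex. It suffices to find marked curves $e_{ij},e_{kl}$ with $i\ne k$ and $j\ne l$. Indeed, one of them is inner, so the other is a vertex of another chart, and by Lemma 3.2 it is $E$.

By Lemma 3.3 and (2.1), a vertex which is a $(-1)$-curve has marked curves on exactly one of its edges, and it is adjacent to a marked $e_{ij}$.

*Case 1: $E$ lies on an edge which is not cut.* There are two pieces, and each contains at least three vertices. So we may assume their vertices are $H_2,R_1,H_3$ and $R_2,H_1,R_3$, with $R_1^2=-1$ and $e_{11}$ marked. Contracting $R_1$ makes $H_2$ or $H_3$ a $(-1)$-curve. That vertex was a $(-2)$-curve with marked curves on two edges, and it is adjacent to one of them. So some $e_{kl}$ with $k,l\ge2$ is marked.

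*Case 2: $E$ lies on a cut edge.* By (B), every vertex lies on a cut edge, and the sums of vectors on the edges are
$$(a,y),\quad(a,b),\quad(x,b),\quad(a-x,b-y).$$
Equation (Q) reads $uv=xy+1$. By symmetry we may assume that $R_1$ is a $(-1)$-curve, or that $R_2$ is one while $R_1$ and $H_3$ are not.

Assume $R_1^2=-1$. Then $e_{11}$ is marked and $u+v\le a\le y$, so $u,v>x$. We go through the positions of the double edge.

* If it is $11$, then $y\ge u+v+\min(u,v)>u+v+d_{33}$. Together with $d_{31}\le b-y$ and $d_{22}\le a$, this contradicts (L). So $d_{11}=y=a<b$, and the other degrees add up to $b+3$.
* If it is $33$, then $u+v\le x$, which is false.
* If it is $31$, then $u+v+d_{33}\le a$ and $d_{22}=\gcd(a,b)\le b-a$, a contradiction.
* If it is $22$, then $d_{33}+d_{31}\le a$ gives $u+v>b-a$. Two adjacent weights other than $(1,1)$ lie on the same side of the diagonal, which would give $b-a\ge u+v$. So $e_{22}$ is marked and we are done.

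Assume now $R_2^2=-1$ and $R_1^2,H_3^2\le-2$. Then $e_{22}$ is marked. If it is alone on its edge, it is inner and $a=b=m_{22}$. Lemma 3.5 then gives a chart with $a$ replaced by $a-m_{11}$, contrary to our choice.

So the edge $22$ carries $e_{22}$, of degree $u$ say, and a curve of weight $(k,k+1)$. Hence $b=a+v$, $a\ge u+v$ and $H_2^2=-2$. Contracting $R_2$ makes $H_1$ or $H_3$ a $(-1)$-curve. In the first case $e_{11}$ or $e_{31}$ is marked, as in Case 1, and we are done.

In the second case $w(A_{33})=(1,2)$. Then $b=2x$ and $d_{33}=x$, so (L) gives
$$d_{11}+d_{31}\ge x+3.$$
From $u<2x$ and $xy<uv$ we get $y<2v$. Now $d_{11}\le y$, and $d_{31}$ divides $(b-y)-2(a-x)=2v-y$. Hence $x<2v$. Then $u\le b-2v<x$, so $y<v$. Therefore $d_{11}+d_{31}\le y+(a-x)=y+x-v<x$, a contradiction. ∎

**Proposition 3.7 (Charts of type I).** *The curve $\bar E$ is of type $\mathcal{OR}_1$ or of one of the types $\mathcal A$–$\mathcal D$, where for now $(\gamma,p)=(1,2)$ is allowed.*

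*Proof.* Among the charts in which $E$ is some $R_i$, choose one with $a$ smallest. By (B), every other vertex lies on a cut edge. A vertex with two cut edges is not a $(-1)$-curve, so it is not the only vertex of its piece. The five unmarked vertices therefore form at most two pieces. So $E$ lies on a cut edge too, the spanning tree is (3.1), and $E\ne R_2$.

*Case $E=R_1$.* The vectors are $(a-d,y)$, $(a,b)$, $(x,b)$, $(a-x,b-y)$, and (Q) factors as $(d-x)y=1$. So $y=1$ and $x=d-1$. Put $n=a-d+1\ge2$. Then (L) becomes
$$\gcd(a,b)+\gcd(a-n,b)+\gcd(n,b-1)=b+n+1.\tag{3.2}$$
The first two terms are divisors of $b$ with sum greater than $b$. So one is $b$ and the other is $\gcd(n,b)$. Then $\gcd(n,b)$ and $\gcd(n,b-1)$ are divisors of $n$ with sum $n+1$, so one of them is $n$. Hence the solutions are the following, with $p,s\ge1$ and $w(A_{11})=(n-1,1)$.

| | $b$ | $a$ | $w(A_{22})$ | $w(A_{33})$ | $w(A_{31})$ |
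|---|---|---|---|---|---|
| $\mathcal A$ | $ns$ | $pb+n$ | $(ps+1,s)$ | $(p,1)$ | $(n,ns-1)$ |
| $\mathcal B$ | $ns$ | $pb$ | $(p,1)$ | $(ps-1,s)$ | $(n,ns-1)$ |
| $\mathcal C$ | $ns+1$ | $pb+n$ | $(pb+n,b)$ | $(p,1)$ | $(1,s)$ |
| $\mathcal D$ | $ns+1$ | $pb$ | $(p,1)$ | $(pb-n,b)$ | $(1,s)$ |

Row $\mathcal B$ with $s=1$ is contained in row $\mathcal A$, so we omit it. If $p=1$ then $e_{22}$ or $e_{33}$ is inner of degree $b$, and Lemma 3.5 with $kl=11$ replaces $a$ by $a-1$. Hence $p\ge2$.

In the computations below, $E$ meets the last curves of the minimal resolutions of the cusps, so it has the same self-intersection on $X$ and on $Y$. Thus $\gamma=n-1$. The same remark gives $E^2$ in all later cases.

The piece over $q_1$ contains $H_3,R_2,H_1$.

* In $\mathcal A$ and $\mathcal C$, the curve $H_3$ with its twig gives the last pair $\binom p1$. In $\mathcal A$, the curve $R_2$ then has reduced self-intersection $-1/s$ and gives $\binom{ps}p$, and there remains $H_1$ with sides $n,\gamma$. In $\mathcal C$ there remains $R_2$ with sides $b$ and $\gamma s+1$.
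* In $\mathcal B$ and $\mathcal D$, the curve $R_2=[p]$ has no twig. In $\mathcal B$, the curve $H_3$, its twig and $R_2$ form a chain of discriminant $1$, which gives $\binom{ps-1}p$, and $H_1$ remains as before. In $\mathcal D$ the piece is a chain, and $H_3$ has sides $pb-n$ and $p(\gamma s+1)-\gamma$.

The piece over $q_2$ contains $H_2,R_3$.

* In $\mathcal A$ and $\mathcal C$ it is a chain. The sides of $H_2$ are $p(ns-1)+n$ and $ps+1$ in $\mathcal A$, and $pb+n$ and $ps+1$ in $\mathcal C$.
* In $\mathcal B$ and $\mathcal D$, the curve $H_2$ with its twig gives $\binom p1$. There remains $R_3$, with sides $ns-1,s$ in $\mathcal B$ and $b,s$ in $\mathcal D$.

These are the types $\mathcal A$–$\mathcal D$, with $d=a-\gamma$.

*Case $E=R_3$.* There is only one piece, so $c=1$. The curves $A_{33}$ and $A_{31}$ meet $E$, so the vectors are $(a,y)$, $(a,b)$, $(ib,b)$, $(jz,z)$, where $z=b-y$ and $a=d+ib+jz$. Equations (Q) and (L) read
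$$az=ib^2+jz^2+1,\qquad d_{11}+d_{22}=ib+(j-1)z+3,$$
with $d_{11}=\gcd(a,y)$ and $d_{22}=\gcd(a,b)$. The second one forces $i=1$, and also $d_{11}=y$ or $d_{22}=b$.

Assume $d_{11}=y$. Then $d_{22}=jz+3$ divides $jz^2+1$, hence it divides $3z-1$. So $(j,z)$ is $(1,2)$, $(1,7)$ or $(2,4)$. Only the first is compatible with $z\mid b^2+1$. Then $y\mid 2z^2+1=9$ and $5\mid y+2$, so $b=5=d_{22}$.

Thus in every case $d_{22}=b$. Write $a=kb$ and $bb'=jz^2+1$, so that $b+b'=kz$. Since $\gcd(b,y)=1$, the number $d_{11}=(j-1)z+3$ divides both $k$ and $y$. If $j\ge2$ then
$$b+b'\ge(j-1)z^2+3z>\tfrac12bb'+2,$$
so $(b-2)(b'-2)<0$. Hence $b'=1$ and $z\mid2$. Then $(d_{11},y)$ is $(j+2,j)$ or $(2j+1,4j-1)$, contrary to $d_{11}\mid y$.

So $j=1$, and Section 2.3 gives $a=3b$. The equations become $b^2-by-y^2=1$ and $3\mid y$. Hence $(y,b)=(F_{4k},F_{4k+1})$ for some $k\ge1$, and $d=b+y=F_{4k+2}$.

The curve $H_2$ with its twig is $[1,2,2]$ and gives $\binom31$. The reduced self-intersections of $H_3,R_2,H_1$ are $-1$, $-3$, $-1-\frac{y}{3b}$, and the twig of $H_1$ has discriminant $b$. So $R_1$ has sides $b+\frac23y=\frac13F_{4k+4}$ and $\frac13y$. This is $\mathcal{OR}_1(k)$. ∎

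### 3.4. Cases with a 2-section

**Proposition 3.8 (Charts of type II).** *If $S$ has no chart of type I then $\bar E$ is of type $\mathcal{FZ}_1$, $\mathcal G$, $\mathcal E$, $\mathcal F$ or $\mathcal{OR}_2$.*

*Proof.* Fix a chart of type II. Let $e_\pm$ be the curves of weight $(1,1)$ over the two points of $R_1\cap H_2$. A general line through one of these points meets the boundary of the chart in four sections: $e_\pm$, $H_2$, $B_0$, $B_\infty$. If one of them were inner, Lemma 3.1 would give a chart of type I. So
$$\text{none of }B_0,\ B_\infty,\ e_+,\ e_-\text{ is inner.}\tag{3.3}$$

Three edges are cut, and we may assume that $+$ is one of them. Up to symmetry there are two possibilities:

(i) each of $R_0,R_1,R_\infty$ has one cut edge;

(ii) $R_0$ has one, $R_1$ has two, and then by (B) the curve $E$ lies in the fiber of $|f|$ through $R_\infty$.

Let $A_0,A_\infty,A_\pm$ be the inner curves at $R_0$, at $R_\infty$ and on the edges $\pm$, when they exist. Their degrees are $d_0,d_\infty,d_\pm$, and $Q_0,Q_\infty,Q_\pm$ are the second coordinates of the sums of vectors on their edges.

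Suppose (i) holds and $E$ is some $H_j$ or lies on a cut edge. Let $Q_E$ be the second coordinate of the vector of $E$ in the former case, and $0$ in the latter. Every cut edge has $P=a$, and $Q_0+Q_\infty+Q_++Q_E=2b$. So (Q) becomes
$$a(Q_E-Q_+)+2\delta=2.\tag{3.4}$$

A vertex which is a $(-1)$-curve has the same neighbors as on the single blowup of $Y_0$ extracting $e_+$. By (3.3) none of them is inner. Lemma 3.3 now shows that *every piece contains exactly one $(-1)$-curve, this curve meets $E$, and it is not $H_2$*, which has four neighbors. So up to symmetry $E$ is one of $R_1,H_1,e_+,H_2,B_\infty,T_\infty$. In the first four cases (i) holds.

*Cases $E=R_1,H_1,e_+$.* If $E=R_1$, the piece containing $H_2$ meets $E$ in $H_2$, which is impossible. If $E=H_1$, no edge $R_iH_2$, $i=0,\infty$, is cut, since the piece of $R_i$ would have no $(-1)$-curve. Then $Q_+=b\ge Q_E$, contrary to (3.4). If $E=e_+$ then $a,Q_+\ge u+v$, again contrary to (3.4).

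*Case $E=H_2$.* Here $a(d-Q_+)=2$.

Let $a=1$. As $a$ is odd, $A_0$ and $A_\infty$ lie on $R_0H_1$ and $R_\infty H_1$. Their vectors are $(1,2k+1)$ and $(1,2k'+1)$, with $k,k'\ge1$ by (3.3). Further, $Q_+=d-2$ and $b=2d-2$, so $k+k'=d-2$, and (L) holds. The three pieces are chains. The sides of $R_0$ are $2k+1,2$, those of $R_\infty$ are $2k'+1,2$, and those of $R_1$ are $d-1,d-2$. This is $\mathcal{FZ}_1$.

Let $a=2$. Since $A_+$ meets $E$, its vector is $2(1,r)$, with $r\ge2$ by (3.3). So $d=2r+1$. By (B) we may assume $R_0H_1$ is cut, and $b$ is even. As $d+Q_+$ is odd, $R_\infty H_2$ is cut. So $d_\infty=1$ and $Q_0=b=4r+1+Q_\infty$. Now (L) reads $d_0=\frac12(Q_\infty+3)$. Since $d_0\le2$, we get $w(A_\infty)=(2,1)$ and $w(A_0)=(1,2r+1)$. The curve $R_0$ has sides $2r+1,2$. The curve $R_1$ has sides $4r+1,r$, the first coming from $H_1+B_\infty+R_\infty+T_\infty=[r+1,2,2,2]$. This is $\mathcal G(r+1)$.

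*Case $E=B_\infty$, (i).* If $R_\infty H_2$ were cut, the piece of $R_\infty$ would have no $(-1)$-curve. So $A_\infty$ is adjacent to $E$. Its vector is $v(k,k+2)$ or $v(k+2,k)$, with $k\ge1$. By (3.4), $aQ_+<2dv$. Since $a,b\ge d+v$, we get $Q_+\neq b$, so $A_0$ lies on $R_0H_2$. Thus $Q_0=b-Q_+$ and $d_0=\gcd(\frac a2,Q_0)$. Equation (L) reads
$$d_0+d_+=\tfrac a2+kv+3.\tag{3.5}$$
Hence $Q_+\ge d_+>v$, and so $a<2d$.

For the first vector, $a=d+kv>2v$ and $Q_0-a=2v-Q_+>0$. As $d_0$ divides this number, $d_0+d_+\le2v$. For the second vector, $d\le a-3v$, so $a>6v$ and
$$Q_0-\tfrac a2=\tfrac a2-2v-Q_+>\frac{(a-2v)(a-6v)}{2a}>0.$$
As $d_0$ divides this number, $d_0+d_+\le\frac a2-2v$. Both bounds contradict (3.5).

*Case $E=B_\infty$, (ii).* There are two pieces, with $(-1)$-curves $H_1$ and $R_\infty$. So $R_1H_1$ is not cut, and both edges $\pm$ are.

Contract $H_1$. If $R_1$ became a $(-1)$-curve, it would be adjacent to an inner $e_\pm$. So $B_0^2=-2$, the curve $A_0$ lies on $R_0H_2$, and $a=b=d=2m$ for some $m$.

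Contract $R_\infty$ and $T_\infty$. The next $(-1)$-curve is $H_2$. So each of its three cut edges lowers $H_2^2$ by exactly one, and $H_2$ is adjacent to an inner curve. By (3.3) this curve is $A_0$, with vector $m(2,1)$.

Write the first coordinates of the vectors of $A_\pm$ as $m\pm t$. We have $Q_++Q_-=m$, and (Q) factors as $t(Q_--Q_+)=1$. So up to symmetry $m=2r+1$, and the vectors of $A_\pm$ are $(2r+2,r)$ and $(2r,r+1)$. Equation (L) holds, and $r\ge2$ by (3.3). The weights of $A_\pm$ are
$$(4k+4,2k+1),\ (2k+1,k+1)\ \text{ if }r=2k+1;\qquad(2k+1,k),\ (4k,2k+1)\ \text{ if }r=2k.$$
The chains $R_\infty+T_\infty$ and $H_1+B_0+R_0+T_0$ give the last pairs $\binom21$ and $\binom41$. The sides of $H_2$ are then the first coordinates of the two weights, and the sides of $R_1$ are the second coordinates. We obtain $\mathcal E(k)$ and $\mathcal F(k)$.

*Case $E=T_\infty$.* There is one piece, and we follow its contraction, which starts with $R_\infty$. While the branch at $H_2$ through $R_\infty$ survives, $H_2$ can become a $(-1)$-curve only if it is adjacent to two inner curves. By (3.3), an adjacent $A_\pm$ lowers $H_2^2$ by at least $2$, so this requires $H_2^2\le-3$ on $Y$. Hence the second contracted curve is $B_\infty$. So (ii) holds and $a=d$.

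Suppose the third is $H_2$. Then $H_2^2=-3$, the vectors of $A_0,A_+$ are $m(2,1)$, $t(1,2)$, and $R_1H_1$ is cut. So $b=m+2t$, and (Q) reads $-2m^2+\frac52mt-t^2=1$. This is impossible, as the form is negative definite.

So the third is $H_1$, and it is adjacent to an inner curve of weight $(1,3)$ or $(1,2)$. In the first case $b=3d$ and both edges $\pm$ are cut. Then (L) gives $d_++d_-=d+3$, whereas (B) gives $d_++d_-\le d$. So $R_1H_1$ carries a vector $v(1,2)$.

If $R_0H_1$ were cut, we would have $B_0^2\le-3$, and $H_2$ would meet $R_0$ and $R_1$, so the contraction could not continue. Hence $R_0H_2$ is cut, $b=2v$, and the fourth curve is $B_0$. The fifth is $R_0$, in which case $w(A_0)=(2,1)$, or it is $H_2$. Either way $A_0$ meets $H_2$, so its vector is $m(2,i)$, with $d=2m$.

The vector of $A_+$ is then $(2m-v,2v-im)$. Equations (L) and (Q) read
$$\gcd(2m-v,\,2v-im)=3,\qquad v^2-imv+(i-2)m^2=1.$$
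Thus $3\nmid m$, while $(4-i)m=2(2m-v)+(2v-im)$ is a positive multiple of $3$. So $i=1$. By Section 2.3 the solutions are $(m,v)=(F_{4k+2},F_{4k+3})$, $k\ge1$.

The chain $R_\infty+B_\infty+H_1+B_0+R_0+T_0$ gives $\binom61$. Then $H_2$ has sides $\frac13(m+v)=\frac13F_{4k+4}$ and $\frac13(2m-v)=\frac13F_{4k}$. This is $\mathcal{OR}_2(k)$. ∎

## 4. Realization of HN-types

### 4.1. Existence

**Lemma 4.1 (Solutions give curves).** *Every solution of (B), (L), (Q) found in Propositions 3.7 and 3.8 comes from a rational cuspidal plane curve, which it determines up to a projective equivalence.*

*Proof.* The weights determine $Y$ and the marked curves. The group $\operatorname{Pic}Y$ is generated by the components of $\Gamma$. Over $\mathbb Q$, the relations among them are spanned by differences of fibers of $|f|$ and of $|g|$. By (B) and unimodularity, there is a class $\ell\in\operatorname{Pic}Y$ with the prescribed degrees on the marked curves and orthogonal to the other components of $\Gamma$. By (L) and (Q), $K_Y\cdot\ell=-3$ and $\ell^2=1$.

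There are $\rho(Y)-1$ unmarked components. They are distinct curves in the negative definite space $\ell^\perp$, so they are independent and span it. Contract $(-1)$-curves among them and their images as long as possible. Now $K+3\ell$ is a rational combination of the remaining ones and meets each of them non-negatively. By negative definiteness its coefficients are non-positive.

On the other hand, $\chi(K+3\ell)=1$ and $h^2(K+3\ell)=h^0(-3\ell)=0$, so $K+3\ell$ is effective. Hence $K\equiv-3\ell$. Thus $K^2=9$, the surface is $\mathbb P^2$, and $\ell$ is a line. The image of $E$ is cuspidal, because each piece meets $E$ at most once. ∎

So all the types in Theorem 1.2 occur. By (2.2), every curve of such a type has the stated $d$ and $\gamma$.

### 4.2. Kodaira dimension and fibrations

Let $\bar E$ be any curve of a type listed in Theorem 1.2. For $\mathcal A$–$\mathcal D$ let $\mu$ be the multiplicity of $q_2$. It equals $ps+1$ in $\mathcal A,\mathcal C$ and $ps$ in $\mathcal B,\mathcal D$.

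**Lemma 4.2 (Log general type).** *The surface $S$ is of log general type.*

*Proof.* For each listed HN-pair perform one weighted blowup, extracting only the last curve of that pair. Let $N$ be the sum of the canonical divisor and the reduced total transform of $\bar E$. The resulting pair is locally toric, hence log canonical, so it suffices to show that $N$ is big.

Let $m=\gcd(c_k,p_k)$. The $k$-th exceptional curve has square $-m^2/(c_kp_k)$ when it is created. It is subtracted from the pullback of the previous log canonical divisor with coefficient $(c_1p_1-c_1-p_1)/m$ if $k=1$, and $(c_kp_k-p_k)/m$ otherwise. Starting from $(d-3)^2$ and using (2.2), we obtain
$$N^2=\gamma+5-W,\qquad W=\sum_{\rm cusps}\Big(\frac{c_1}{p_1}+\sum_k\frac{p_k}{c_k}\Big).$$
Since $N\cdot\ell=d-3>0$, Riemann–Roch shows that $N$ is big if $W<\gamma+5$.

Substitution gives $W\le\gamma+\frac92$ for $\mathcal{FZ}_1$, and $W<\gamma+\frac72+\frac12+\frac14+\frac25$ for $\mathcal G$. For $\mathcal E$ and $\mathcal F$ it gives $W=\frac52(t+t^{-1})+\frac34<7$, where $t=1\pm\frac1{2k+1}$. For $\mathcal A$–$\mathcal D$ we need the following sum to be less than $2$:
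$$W-\gamma-3=\begin{cases}\dfrac1{\gamma n}+\dfrac1p+\dfrac{p}{\mu(\mu-1)}+\dfrac1{n-p/\mu}&\text{in }\mathcal A,\mathcal B,\\[3mm]\dfrac{(\mu-1)^2}{(n(\mu-1)+p)(\gamma(\mu-1)+p)}+\dfrac1p+\dfrac p\mu+\dfrac1{n+p/\mu}&\text{in }\mathcal C,\mathcal D.\end{cases}$$

* If $s\ge2$, the first sum is at most $\frac12+\frac12+\frac16+\frac23$. In the second, each term is at most $\frac12$ and the last is smaller.
* If $s=1$ in $\mathcal A$, the first two terms add up to at most $\frac56$, because $(\gamma,p)\ne(1,2)$. The last two add up to at most $\frac{13}{12}$.
* If $s=1$ in $\mathcal C$ or $\mathcal D$, the first two terms add up to at most $\frac23$ and the last two to at most $\frac43$. One of these bounds is strict.

For $\mathcal{OR}_1$ and $\mathcal{OR}_2$ we have $F_{4k+4}\le7F_{4k}$, so $W\le7+\frac17+\frac13$ and $N^2>-\frac12$. Here $N\cdot E=-1$ and $E^2=-2$, so $(N-\frac12E)^2=N^2+\frac12>0$. Since $(N-\frac12E)\cdot\ell=\frac d2-3>0$, the divisor $N-\frac12E$ is big, and hence so is $N$. ∎

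**Lemma 4.3 (Existence of fibrations).** *The surface $S$ is $\mathbb C^{**}$-fibered. For the types $\mathcal A$–$\mathcal D$ it has a chart of type I with $E=R_1$ and $a=d+\gamma$, in which $A_{11}$ is the tangent line at $q_1$.*

*Proof.* By Lemma 4.2 and easy addition, it suffices to fiber $S$ by rational curves with at most three punctures.

For $\mathcal{FZ}_1$, take the lines through the cusp of multiplicity $d-2$. For $\mathcal G$, take a smooth germ meeting $\bar E$ at $q_1$ with multiplicity $4\gamma-3$. It has no inflection there, because $3(\gamma-1)>d$. The conics having contact of order at least $4$ with it form a pencil, whose general member is smooth and meets $\bar E$ at $q_1$ with multiplicity at least $2d-2$.

For $\mathcal E,\mathcal F,\mathcal{OR}_1,\mathcal{OR}_2$, the last pair of $q_1$ comes from a chain $[1,2,\dots,2]$ starting with $C_1$. If $T$ is its second curve, then $E+2C_1+T$ is a fiber meeting the rest of $D$ three times.

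For $\mathcal A$–$\mathcal D$, the first pair of $q_1$ satisfies $c_1=d-1>n$ and $1<c_1/p_1\le n/\gamma\le2$. So the tangent line $L$ meets $\bar E$ at $q_1$ with multiplicity at least $d-1$. Equality holds, as $S$ has no affine lines. Thus $L$ can serve as the germ $Z$ of the first pair, and it meets $E$ once.

On $X$, the curve $L$ is followed by the exceptional curves of multiplicities $(2,1),(3,2),\dots,(n,\gamma)$ in the total transforms of $Z,Z'$. Call the last one $H$; it differs from $C_1$ because $c_1>n$. The others form with $E$ and $L$ a chain $[\gamma,1,2,\dots,2]$ with $\gamma-1$ entries $2$ at the end. This chain supports a fiber, and the horizontal part of $D$ consists of the sections $C_1,C_2,H$.

Lemma 3.1 gives a chart of type I. Within this fiber the paths to the three sections diverge at $E$, so $E$ is a vertex. Since $c=2$, it is $R_1$ in (3.1). The multiplicities of $E$ and $L$ in the fiber are $1$ and $\gamma$, so $a=d+\gamma$. ∎

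### 4.3. Uniqueness

**Lemma 4.4 (Coincidences of types).** *The only coincidences among the types found in Section 3 are $\mathcal A(1,2,s)=\mathcal D(1,2,s)$ and $\mathcal B(1,2,s)=\mathcal C(1,2,s-1)$, where $\mathcal{FZ}_1$ is normalized by $k\ge k'$. Both coincidences exchange the cusps.*

*Proof.* The unicuspidal types have distinct degrees, and the parameters of $\mathcal{FZ}_1$ are read from the cusps. Among the bicuspidal types, $\mathcal G$ is the only one in which the multiplicities of the cusps do not add up to $d$. The first two terms of the multiplicity sequence add up to $d-2$ at both cusps of $\mathcal E,\mathcal F$, and to $d-1$ at the cusp $q_1$ of $\mathcal A$–$\mathcal D$. The degree separates the members of $\mathcal G$, and those of $\mathcal E$ and $\mathcal F$.

In $\mathcal A$–$\mathcal D$, the *ordered* pair of cusps determines the family and the parameters. Indeed, it determines $d,\gamma,\mu$. The number $d+\gamma-n\mu$ equals $0$ in $\mathcal A,\mathcal B$ and $p$ in $\mathcal C,\mathcal D$. In $\mathcal A,\mathcal B$ we recover $p$ from the maximal intersection $n\mu-p$ of a smooth germ with $\bar E$ at $q_2$. Dividing $\mu$ by $p$ then gives $s$ and the family.

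The multiplicity of $q_1$ is $\gamma(\mu-1)$ in $\mathcal A,\mathcal B$ and $\gamma(\mu-1)+p$ in $\mathcal C,\mathcal D$. It exceeds $\mu$ except in $\mathcal A,\mathcal B$ with $\gamma=1$, where it is $\mu-1$. So a coincidence exchanging the cusps involves $\mathcal C$ or $\mathcal D$ with $(\gamma,p)=(1,2)$, and each of these has at most one partner. The stated coincidences follow from the replacement rule in Section 2.2. ∎

*Proof of Theorem 1.2.* Propositions 3.7, 3.8 and Lemma 4.4 show that the list is complete and has no repetitions. Lemmas 4.1–4.3 give existence and the converse implication.

By Lemmas 4.2 and 4.3, Section 3 applies to every curve of a listed type, so the curve comes from one of our solutions. Outside $\mathcal A$–$\mathcal D$, the type determines the solution up to symmetry. For $\mathcal A$–$\mathcal D$, use the chart of Lemma 4.3. Its value $a=d+\gamma$ is the smallest possible, because in any chart with $E=R_1$ the number $a-d$ is $-E^2$ computed on $Y$, which is at least $\gamma$. So this chart gives a row of the table in Proposition 3.7, with the cusps in the prescribed order. By Lemma 4.4 the row and its parameters are determined. Lemma 4.1 now gives projective uniqueness. ∎

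### 4.4. Comparison with the literature

The structure of $\mathbb C^{**}$-fibered $\mathbb Q$-homology planes was described by Miyanishi and Sugie [MS], and their construction from arrangements goes back to tom Dieck and Petrie [tDP]. Pełka [Pe] gives a streamlined treatment based on the absence of affine lines. Lemmas 3.1 and 3.2 are a version of that description, and Lemma 2.1 is standard, cf. [Pe, §2.2].

Both arrangements appear in Tono's papers [To1, To2], and the second one also in [FZ]. Passing to a more convenient fibration is a recurring device of [PP1], and the pencils in Lemma 4.3 are those of [PP1, §4.1]. The formula for $N^2$ is a computation of the kind used with the logarithmic Bogomolov–Miyaoka–Yau inequality in [OZ] and [Or].

Equations (L) and (Q) are Noether's classical equations for a homaloidal net. The contribution of this note is to write them in the weights of the marked curves. In this form they can be solved by hand with the help of Lemma 3.3, and they suffice for existence.

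### 4.5. Proof of Theorem 1.1

Orevkov's curves have the types $\mathcal{OR}_1,\mathcal{OR}_2$ [Or], and the curves of [FZ, 3.5] have the types $\mathcal{FZ}_1$. So the uniqueness in Theorem 1.2 gives (a) and the first assertion of (d). The multiplicities of the cusps of $\mathcal{FZ}_1$ are $d-2,2,2$, and in the types $\mathcal A$–$\mathcal F$ the two multiplicities add up to $d$. Bézout's theorem gives the rest of (d), and (b). For $\mathcal G$, the inner curve $A_\infty$ is a line. It meets $\bar E$ only at $q_1$ and, transversally, at one smooth point. This gives (c). ∎

## References

[CKR] P. Cassou-Noguès, M. Koras, P. Russell, *Closed embeddings of $\mathbb C^*$ in $\mathbb C^2$. I*, J. Algebra 322 (2009), 2950–3002.

[FZ] H. Flenner, M. Zaidenberg, *On a class of rational cuspidal plane curves*, Manuscripta Math. 89 (1996), 439–459.

[Hu] A. Hurwitz, *Über eine Aufgabe der unbestimmten Analysis*, Arch. Math. Phys. (3) 11 (1907), 185–196.

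[Ii] S. Iitaka, *Algebraic Geometry*, Graduate Texts in Mathematics 76, Springer, 1982.

[Mi] M. Miyanishi, *Open Algebraic Surfaces*, CRM Monograph Series 12, Amer. Math. Soc., 2001.

[MS] M. Miyanishi, T. Sugie, *$\mathbb Q$-homology planes with $\mathbb C^{**}$-fibrations*, Osaka J. Math. 28 (1991), 1–26.

[MT] M. Miyanishi, S. Tsunoda, *Absence of the affine lines on the homology planes of general type*, J. Math. Kyoto Univ. 32 (1992), 443–450.

[Or] S. Yu. Orevkov, *On rational cuspidal curves*, Math. Ann. 324 (2002), 657–673.

[OZ] S. Yu. Orevkov, M. Zaidenberg, *Some estimates for plane cuspidal curves*, Cours de l'Institut Fourier S24 (1993), 93–116.

[PP1] K. Palka, T. Pełka, *Classification of planar rational cuspidal curves I. $\mathbb C^{**}$-fibrations*, Proc. London Math. Soc. 115 (2017), 638–692; arXiv:1609.03992.

[PP2] K. Palka, T. Pełka, *Classification of planar rational cuspidal curves II. Log del Pezzo models*, Proc. London Math. Soc. 120 (2020), 642–703.

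[Pe] T. Pełka, *Smooth $\mathbb Q$-homology planes satisfying the Negativity Conjecture*, arXiv:2111.09778.

[tDP] T. tom Dieck, T. Petrie, *Homology planes and algebraic curves*, Osaka J. Math. 30 (1993), 855–886.

[To1] K. Tono, *On Orevkov's rational cuspidal plane curves*, J. Math. Soc. Japan 64 (2012), 365–385.

[To2] K. Tono, *On a new class of rational cuspidal plane curves with two cusps*, arXiv:1205.1248.
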